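\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\SSS}{\mathbb S}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\UU}{\mathcal U}
\newcommand{\XX}{\mathcal X}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\lie}{\mathfrak g}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\title{Global stabilization of a continuously observed quantum particle in an infinite potential well}
\author{Claude}
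\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A charged particle is confined to a bounded domain of $\RR^d$ and driven by a uniform electric field. Its initial state is unknown. The controller only sees the noisy record of a position measurement of adjustable strength, which itself heats the particle. We prove that the ground state can be globally and almost surely stabilized if and only if the detector has efficiency one. The potential is any bounded function, and the feedback is linear in the record. This is a case of a general necessary and sufficient condition for systems with discrete spectrum. For the 1D infinite square well, observed with constant strength $\kappa$ and efficiency $\eta$, we give an explicit time-invariant law whose long-run error has the optimal order $\kappa+1-\eta$, up to a logarithmic factor.
\end{abstract}

\noindent\textbf{Key words.} quantum feedback, stochastic master equation, bilinear Schr\"odinger equation, output feedback stabilization

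\noindent\textbf{AMS subject classifications.} 81Q93, 93D15, 93E15, 60H15

\section{Introduction}

\subsection{Main result}

Let $\Omega\subset\RR^d$ be a bounded connected open set and $V\in L^\infty(\Omega,\RR)$. A particle confined to $\Omega$, in a uniform electric field $u(t)\in\RR^d$, obeys
$$
i\partial_t\Psi=(A-u(t)\cdot x)\Psi,\qquad A=-\tfrac12\Delta+V,
$$
with Dirichlet conditions. For $\Omega=(-1/2,1/2)$ and $V=0$, which we call the \emph{square well}, Beauchard and Mirrahimi \cite{BM} found laws $u=u(\Psi)$ that approximately stabilize the eigenstates. They point out that feedback on a real system requires a model with measurement back-action, and they propose their laws as a way to compute open-loop controls. This paper treats the problem with the measurement included.

The model is Belavkin's equation \cite{Bel}. We write it for an operator $A$ on a separable Hilbert space $\HH$ which is self-adjoint, bounded below and has compact resolvent, and for bounded self-adjoint operators $B_j,L_j$, $1\le j\le m$. The particle corresponds to $m=d$ and $B_j=L_j=x_j$. Put
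$$
X^\pm\rho:=X\rho\pm\rho X,\qquad \DD[X]\rho:=X\rho X^*-\tfrac12(X^*X\rho+\rho X^*X).
$$
With independent Wiener processes $W_j$, the system reads
\begin{align}
d\rho&=-i\Big[A-\sum_ju_jB_j,\rho\Big]dt+\sum_j\kappa_j\DD[L_j]\rho\,dt
+\sum_j\sqrt{\eta\kappa_j}\,\big(L_j^+\rho-2\Tr(L_j\rho)\rho\big)dW_j,\label{sme}\\
dY_j&=2\sqrt{\eta\kappa_j}\,\Tr(L_j\rho)\,dt+dW_j.\label{out}
\end{align}
Here $\eta\in(0,1]$ is the efficiency of the detector, and
\begin{itemize}
\item the state $\rho_t$ lies in the set $\SSS$ of nonnegative operators of trace one;
\item the controls are the field $u\in\RR^m$ and the measurement strength $\kappa\in\RR_+^m$;
\item the output is the record $Y$. The controller knows the model and $Y$, but not $\rho_0$.
\end{itemize}
We write $|u|=\sum|u_j|$ and $|\kappa|=\sum\kappa_j$. A \emph{feedback law} is a pair $(u,\kappa)$ of progressively measurable functionals of $Y$, where $u$ is locally integrable in time and $\kappa$ is bounded on bounded time intervals, uniformly in $Y$. It is \emph{linear} if
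$$
u(t)=u^0(t)+\int_0^tK(t,s)\,dY_s
$$
and $\kappa$, $u^0$, $K$ are deterministic. Solutions are understood in the sense of the following classical proposition (see \cite{BH,Kol}), whose proof is recalled in the Appendix.

\begin{proposition}\label{wp}
Fix a feedback law and $\rho_0\in\SSS$, and let $Y$ be a Wiener process under $\PP^0$. The equation
\begin{equation}\label{lin}
d\sigma=-i\Big[A-\sum_ju_jB_j,\sigma\Big]dt+\sum_j\kappa_j\DD[L_j]\sigma\,dt+\sum_j\sqrt{\eta\kappa_j}\,L_j^+\sigma\,dY_j,\qquad\sigma_0=\rho_0,
\end{equation}
has a unique mild solution in the Hilbert--Schmidt class. It is nonnegative, and $\Tr\sigma_t$ is a positive martingale. Let $\PP$ have density $\Tr\sigma_t$ with respect to $\PP^0$ up to time $t$, for every $t$. Under $\PP$, the process $\rho_t=\sigma_t/\Tr\sigma_t$ solves \eqref{sme}--\eqref{out}. The map $\rho_0\mapsto\EE\rho_t=\EE^0\sigma_t$ is linear, positive and trace preserving.
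\end{proposition}

The target is a unit eigenvector $\phi$ of $A$ whose eigenvalue $\lambda_*$ is simple. Let
$$
P:=\kb\phi\phi,\qquad Q:=1-P,\qquad\VV(\rho):=\Tr(Q\rho),\qquad\VV_t:=\VV(\rho_t).
$$
In trace norm, $\|\rho-P\|_1\le2\sqrt{\VV(\rho)}$. A feedback law \emph{globally stabilizes} $\phi$ if $\VV_t\to0$ almost surely, for every $\rho_0\in\SSS$. Our main result is as follows.

\begin{theorem}\label{main}
Let $\phi$ be the ground state of the particle in $\Omega$.
\begin{enumerate}
\item If $\eta=1$, a linear feedback law globally stabilizes $\phi$. Under this law, $\kappa(t)\to0$ and, almost surely, $u(t)\to0$.
\item If $\eta<1$, then $\PP(\VV_t\to0)=0$ for every feedback law and every $\rho_0$ of rank at least two.
\end{enumerate}
In the square well, both statements hold for every eigenstate.
\end{theorem}

There is no genericity or non-resonance assumption on $\Omega$ or $V$. The initial state may be mixed, have infinite energy, or be orthogonal to $\phi$. The controller does not estimate the state.

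The law in Theorem \ref{main} depends on time and comes from a construction by stages, with no rate of convergence. In the square well there is also a closed formula, which uses a constant measurement strength and tolerates an imperfect detector. Let $T=4/\pi$, $N=\kappa^{-2/3}$ and
\begin{equation}\label{law}
u(t)=\sqrt\kappa\int_{t-T}^tK(t-s)\,dY_s,\qquad
K(r)=\frac1T\max\Big\{-N,\min\Big\{N,\cot\frac{\pi r}T\Big\}\Big\}.
\end{equation}
The record starts at time $-T$, the measurement and the field being off before time $0$. We assess a law by the accumulated error, with a penalty on large fields:
$$
J(t):=\EE\int_0^t\big(\VV_s+(|u(s)|-1)_+\big)\,ds .
$$

\begin{theorem}\label{main2}
Let $\phi$ be the ground state of the square well. There exist $c,C,\kappa_0>0$ with the following property. For every constant $\kappa\in(0,\kappa_0]$, every $\eta\in(0,1]$ and every $\rho_0\in\SSS$, the law \eqref{law} gives
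$$
\limsup_{t\to\infty}J(t)/t\le C\big(\kappa\log^4(1/\kappa)+1-\eta\big),
$$
while every feedback law with the same constant $\kappa$ gives
$$
\liminf_{t\to\infty}J(t)/t\ge c\,(\kappa+1-\eta).
$$
\end{theorem}

\subsection{A brief bibliography}

For the Schr\"odinger equation without measurement, \cite{BM} was followed by the semi-global weak stabilization of Beauchard and Nersesyan \cite{BN}. Rapid stabilization was proved by Coron, Gagnon and Morancey \cite{CGM} for the linearized equation, and locally by Nguyen \cite{Ng} for the bilinear one. All these laws use the exact wave function.

With measurement, the mathematical theory is mostly finite dimensional. Global stabilization of spin systems is due to van Handel, Stockton and Mabuchi \cite{HSM} and to Mirrahimi and van Handel \cite{MH}. Exponential rates are obtained in \cite{LAM,CSR}. See \cite{FT} for controllers without state estimation and \cite{Rev} for a recent survey. In infinite dimension, the closest result that we know is that of Somaraju, Mirrahimi and Rouchon \cite{SMR}. They stabilize a photon number state in discrete time, with probability $1-\epsilon$, from a bounded class of initial states.

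In \cite{HSM,MH,LAM,CSR,SMR} the measurement is of non-demolition type: the target is an eigenvector of the measurement operators, and the measurement alone selects it with positive probability. A position measurement has the opposite effect. It leaves no state at rest, and it raises the mean energy at the rate $|\kappa|/2$. For a harmonic potential the resulting problem is linear and Gaussian \cite{DJ}. For other potentials, cooling schemes have been studied by approximations and simulations \cite{Steck,WE}. We know of no earlier proof of global stabilization in this situation.

Several ideas are borrowed. That feedback through $F$ turns a measured operator $X$ into a jump operator $X+iF$ is the principle of Wiseman--Milburn feedback \cite{Wis}. Ding, Chen and Lin \cite{DCL} prepare ground states on a quantum computer with jump operators obtained by filtering $e^{itA}Xe^{-itA}$ in time, so that they only lower the energy. We also use resonant pulses as in \cite{Cha}, the averaging of Davies \cite{Dav}, and a form of the Feynman--Vernon formula \cite{FV}. The grouping of diagrams in Section \ref{sec:well} is usual for weakly coupled systems; see \cite{DK}.

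\subsection{Heuristic of the proof}

Take $m=1$ and $B=L=x$. Suppose that $\kappa$ is small and that $u$ is the convolution of $\sqrt\kappa\,dY$ with a kernel whose Fourier transform is $ig(\omega)$, with $g$ real and odd. To first order in $\kappa$, population moves from the level $\lambda_k$ to the level $\lambda_j$ at the rate
\begin{equation}\label{rate}
\kappa\,|\langle x\phi_k,\phi_j\rangle|^2\,\big(1-2\sqrt\eta\,g(\omega)+g(\omega)^2\big),\qquad\omega=\lambda_j-\lambda_k .
\end{equation}
The first term is the back-action, the last is the noise injected by the controller, and the middle one is their interference. If $\eta=1$ and $g=\operatorname{sign}$, all the upward rates vanish. Thus one should feed back the Hilbert transform of the record. This transform is not causal, but the free motion is almost periodic, so the past can stand in for the future. In the square well the motion is exactly periodic, which leads to \eqref{law}.

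In general two difficulties remain. First, an excited state may be coupled to no lower level. We then conjugate $x$ by small open-loop pulses, and show by a lowest weight argument that every state now has a way down. Second, a given filter treats only finitely many levels, and may send some mass to high energy. This is the loss of compactness met in \cite{BM}. We construct stages that bring almost all of one prescribed state to $\phi$, and that remove almost nothing from $\phi$ whatever the state. Each stage then collects what the previous ones have lost.

\subsection{Structure of the article}

Section \ref{sec:exact} derives the first part of Theorem \ref{main} from a stronger abstract result, Theorem \ref{abs}. Section \ref{sec:well} studies the law \eqref{law}. Section \ref{sec:neg}, which is independent of the previous two, proves the negative parts of Theorems \ref{main} and \ref{main2}. The Appendix contains two proofs from stochastic calculus.

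\section{Stabilization of $\phi$ with $\eta=1$}\label{sec:exact}

\subsection{Main result}

Let $P_\lambda$ be the orthogonal projection on $\ker(A-\lambda)$, for $\lambda\in\RR$. For a bounded operator $X$ and $\omega\in\RR$, put
$$
X(t):=e^{itA}Xe^{-itA},\qquad
X_\omega:=\lim_{S\to\infty}\frac1S\int_0^Se^{i\omega t}X(t)\,dt=\sum_\lambda P_{\lambda-\omega}XP_\lambda .
$$
The limit exists on eigenvectors, hence strongly, and $\|X_\omega\|\le\|X\|$. If $\psi$ is an eigenvector of $A$, then $X\psi=\sum_\omega X_\omega\psi$, an orthogonal series. Let $\lie$ be the complex Lie algebra generated by the operators $B_{j,\omega}:=(B_j)_\omega$. The system is \emph{irreducible} if $\{0\}$ and $\HH$ are the only closed subspaces invariant under all the $e^{itA}$ and all the $B_j$.

\begin{theorem}\label{abs}
Let $\eta=1$, and assume one of the following.
\begin{itemize}
\item[(H1)] $\lambda_*$ is the lowest eigenvalue, $L_j=B_j$ for all $j$, and the system is irreducible.
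\item[(H2)] All the eigenvalues are simple, with unit eigenvectors $\phi_k$; the algebra $\lie$ contains $E_{kl}:=\kb{\phi_k}{\phi_l}$ for all $k\ne l$; and some $L_j$ is not a multiple of the identity.
\end{itemize}
For every $\epsilon>0$, there exists a linear feedback law that globally stabilizes $\phi$, with $|\kappa|\le\epsilon$ and $\kappa(t)\to0$. Moreover, for every $\rho_0\in\SSS$ and $r>0$, we have $u(t)\to0$ almost surely and
\begin{equation}\label{stab}
\PP\Big(\sup_t|u(t)|>\epsilon\Big)\le\epsilon,\qquad
\PP\Big(\sup_t\VV_t>r+\epsilon\Big)\le\epsilon+\frac{\VV_0+\epsilon}r .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item Let $\lambda_*$ be the lowest eigenvalue and $L_j=B_j$. Assume that $\phi$ is an eigenvector of none of the $B_j$. Then $\phi$ can be globally stabilized if and only if $\eta=1$ and the system is irreducible.
\item The ground state of the particle in $\Omega$ satisfies (H1). Condition (H2) holds for the square well, and for any particle whose differences $\lambda_k-\lambda_l$, $k\ne l$, are pairwise distinct.
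\end{enumerate}
\end{corollary}

\begin{remark}
The first part of Theorem \ref{main} follows. Note that (H1) does not imply controllability. A spin one with $A=J_z$ and $B=J_x$ is irreducible, although the field can only rotate it.
\end{remark}

\subsection{Preliminaries}

\subsubsection{Mean evolution under a linear feedback}

Let $X_t,Z_t$, $t\in[0,S]$, be uniformly bounded, piecewise strongly continuous families of self-adjoint operators. Let $Y$ be a scalar Wiener process under $\PP^0$ on a bounded interval containing $[0,S]$. Let $K(t,s)$ be a bounded measurable real kernel, vanishing for $s\ge t$, and put $\Gamma(t,s)=\int K(t,r)K(s,r)\,dr$. For $\eta\in(0,1]$, consider
\begin{equation}\label{lin2}
d\sigma=\big(iu(t)Z_t^-+\DD[X_t]\big)\sigma\,dt+\sqrt\eta\,X_t^+\sigma\,dY,\qquad u(t)=\int K(t,s)\,dY_s .
\end{equation}
A \emph{bond} is one of the following objects, with times in $[0,S]$:
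\begin{itemize}
\item a time $t$ carrying $\DD[X_t]$, with weight $dt$;
\item two times $s<t$ carrying $X_s^+$ and $Z_t^-$, with weight $i\sqrt\eta\,K(t,s)\,ds\,dt$;
\item two times $s<t$ carrying $Z_s^-$ and $Z_t^-$, with weight $-\Gamma(t,s)\,ds\,dt$.
\end{itemize}
These weights define a complex measure $\mathsf m$ on bonds. A \emph{diagram} is a finite set of bonds. Its value $\mathcal T(b_1,\dots,b_p)$ is the product of all the maps that it carries, with later times on the left.

\begin{proposition}\label{wick}
For $\sigma_0\in\SSS$, the solution of \eqref{lin2} satisfies
$$
\EE^0\sigma_S=\sum_{p\ge0}\frac1{p!}\int\mathcal T(b_1,\dots,b_p)\,\sigma_0\;\mathsf m(db_1)\cdots\mathsf m(db_p).
$$
\end{proposition}

The proof is in the Appendix. On the trace class, the term of order $p$ has norm at most $M^p/p!$, where $M$ is the $|\mathsf m|$-integral of the product of the norms of the maps carried by a bond.

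\subsubsection{Small pulses}

For $a\in\mathbb C$, let $G(j,\omega,a)=i(aB_{j,\omega}+\bar aB_{j,-\omega})$. This operator is bounded and skew-adjoint. For $\delta>0$, let $\UU_\delta$ be the set of unitary operators
$$
U=e^{-isA}e^{G(j_1,\omega_1,a_1)}\cdots e^{G(j_r,\omega_r,a_r)},\qquad s\in\RR,\quad r\ge0,\quad2\sum|a_l|\le\delta .
$$
Conjugation by $e^{itA}$ only changes the phases of the $a_l$. Hence $\UU_\delta$ is stable under inversion and under multiplication by $e^{itA}$ on either side.

\begin{lemma}\label{pulse}
Every $U\in\UU_\delta$ is a strong limit of propagators of $A-\sum u_j(t)B_j$, for deterministic piecewise continuous controls of duration at least $1$, with $\sup|u|\le\delta$ and $\int|u|\le\delta$.
\end{lemma}

\begin{proof}
By Dirichlet's approximation theorem and a diagonal argument, there are $S_n\to\infty$ with $e^{-iS_nA}\to1$ strongly. So $e^{-isA}$ is obtained with $u=0$ during the time $S_n+s$.

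Let $G=G(j,\omega,a)$, and take $u_j(t)=2S^{-1}\Re(ae^{i\omega t})$ on $[0,S]$, with $S=S_n$. Its integral norm is at most $2|a|$. The propagator is $e^{-iSA}U_S(1)$, where
$$
U_S'=G_S(r)U_S,\qquad U_S(0)=1,\qquad G_S(r)=2i\Re(ae^{i\omega Sr})B_j(Sr).
$$
The $G_S$ are uniformly bounded, and $\int_0^rG_S\to rG$ strongly, uniformly in $r\in[0,1]$. Approximating $r\mapsto e^{rG}\psi$ by step functions, we get $\int_0^r(G_S(r')-G)e^{r'G}\psi\,dr'\to0$ uniformly. Gronwall's lemma gives $U_S(1)\psi\to e^G\psi$. It remains to concatenate such controls.
\end{proof}

\begin{lemma}\label{span}
Let $X$ be bounded. The strongly closed complex span of $\{U^*XU;\ U\in\UU_\delta\}$ contains $[\dots[X',G_1],\dots,G_r]$ for $X'=X$ or $X'=X_\omega$, $r\ge0$ and $G_1,\dots,G_r\in\lie$.
\end{lemma}

\begin{proof}
Take $U=e^{-isA}e^{t_1G_1}\cdots e^{t_rG_r}$, with each $G_l$ of the form $G(j,\omega,a)$. Differentiate $U^*XU$ once in each $t_l$ at $0$. This gives $[\dots[X(s),G_1],\dots,G_r]$. Then put $s=0$, or average against $e^{i\omega s}$. Each $B_{j,\omega}$ is a linear combination of $G(j,\omega,1)$ and $G(j,\omega,i)$, and the Jacobi identity extends the result to all $G_l\in\lie$.
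\end{proof}

\subsubsection{Lowering operators}

We choose an injective function $w\ge0$ on the spectrum of $A$, with finite sublevel sets and $w(\lambda_*)=0$. Under (H1) we take $w(\lambda)=\lambda-\lambda_*$. Under (H2) any choice will do. For a bounded $X$, define $X^\downarrow$ on the eigenspaces by
$$
X^\downarrow P_\lambda:=P_\lambda XP_\lambda+2\sum_{w(\mu)<w(\lambda)}P_\mu XP_\lambda .
$$
Let $\XX_\delta$ be the set of operators $U^*L_jU$, and $\ZZ_\delta$ the real span of the operators $U^*B_jU$, where $U\in\UU_\delta$ and $1\le j\le m$.

\begin{lemma}\label{lower}
Assume (H1) or (H2). Let $\delta,E>0$ and $\Pi=\sum_{w(\lambda)<E}P_\lambda$.
\begin{enumerate}
\item For every $X\in\XX_\delta$, we have $\inf_{F\in\ZZ_\delta}\|(X+iF-X^\downarrow)\Pi\|=0$.
\item There exist $X^1,\dots,X^q\in\XX_\delta$ and $c>0$ such that, whenever $0<w(\lambda)<E$,
\begin{equation}\label{coer}
\sum_{a=1}^q\ \sum_{w(\mu)<w(\lambda)}\big(w(\lambda)-w(\mu)\big)P_\lambda X^aP_\mu X^aP_\lambda\ge cP_\lambda .
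\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{First assertion.} Since $\Pi$ has finite rank, we may look for $F$ in the strong closure of $\ZZ_\delta$. Under (H1), $X(t)\in\ZZ_\delta$ for all $t$. So, for any finite set $O\subset(0,\infty)$, this closure contains
$$
F=\lim_{S\to\infty}\frac2S\int_0^S\sum_{\omega\in O}\sin(\omega t)X(t)\,dt=-i\sum_{\omega\in O}(X_\omega-X_{-\omega}).
$$
As $O$ exhausts the positive differences of eigenvalues, $X+iF$ tends to $X^\downarrow$ on each eigenvector.

Under (H2), Lemma \ref{span} shows that $\lie$ lies in the weak closure of $\ZZ_\delta+i\ZZ_\delta$. Taking self-adjoint parts, the self-adjoint elements of $\lie$ lie in the weak closure of $\ZZ_\delta$, which is its strong closure by convexity. Among them is $F=-i\Pi'(X^\downarrow-X)\Pi'$, for any spectral projection $\Pi'$ of finite rank, because it is a finite Hermitian matrix with zero diagonal. Let $\Pi'$ increase to $1$.

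\emph{Second assertion.} The terms in \eqref{coer} are nonnegative and act on a space of finite dimension. It therefore suffices to exclude the existence of $\lambda\ne\lambda_*$ and $\chi=P_\lambda\chi\ne0$ with
\begin{equation}\label{dark}
P_\mu X\chi=0\quad\text{whenever }w(\mu)<w(\lambda),
\end{equation}
for all $X\in\XX_\delta$. Suppose that such a $\chi$ exists. Property \eqref{dark} passes to the strongly closed complex span of $\XX_\delta$.

Assume (H1). By Lemma \ref{span}, \eqref{dark} holds for all $X\in\lie$. Define the degree of an iterated bracket of operators $B_{j,\omega}$ as the sum of the $\omega$ involved. A bracket of degree $\omega$ maps the range of $P_\mu$ into that of $P_{\mu-\omega}$. Thus every bracket of positive degree annihilates $\chi$.

We claim that every product $G_1\cdots G_r$ of brackets with positive total degree annihilates $\chi$. Indeed, some $G_l$ has positive degree. Moving it to the right end gives a product that annihilates $\chi$, plus products of $r-1$ brackets with the same total degree. The claim follows by induction on $r$.

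Consequently, the closed span of all the vectors $G_1\cdots G_r\chi$, $r\ge0$, is spanned by eigenvectors with eigenvalues at least $\lambda$. It is invariant under the $e^{itA}$ and the $B_j$. It contains $\chi$ and is orthogonal to $\phi$. This contradicts irreducibility.

Assume (H2), and let $L=L_j$ be non-scalar. Let $\mathfrak m$ be the span of the iterated brackets of $L$ with elements of $\lie$. For $k\ne l$ we have $[[L,E_{kl}],E_{kl}]=-2L_{lk}E_{kl}$. If $L$ is diagonal, we have $[L,E_{kl}]=(L_{kk}-L_{ll})E_{kl}$. So $\mathfrak m$ contains some $E_{kl}$ with $k\ne l$. Since $[\mathfrak m,\lie]\subset\mathfrak m$ and the algebras $\mathfrak{sl}_n$ are simple, it contains all of them. By Lemma \ref{span}, \eqref{dark} then holds for $X=\kb\phi\chi$, which is absurd.
\end{proof}

\subsection{Proof of Theorem \ref{abs} and Corollary \ref{cor}}

A \emph{cycle} is a linear feedback law on a bounded time interval $[0,S]$, with $S\ge1$. Its \emph{channel} is the map $\Phi:\rho_0\mapsto\EE\rho_S$. The dual map is defined by $\Tr(\Phi^*(G)\rho)=\Tr(G\Phi\rho)$. When cycles are run in succession, each one uses only its own increments of $Y$. By \eqref{lin}, given the past, each one then evolves as if it were started from the current state. In particular, channels compose.

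\begin{proposition}\label{cycle}
Let $\eta=1$ and assume (H1) or (H2). For every $\hat\rho\in\SSS$ and $\epsilon>0$, there exist an integer $n\ge1$ and a cycle with $|\kappa|\le\epsilon$, whose channel is denoted by $\Phi$, such that
\begin{itemize}
\item[(a)] $\VV(\Phi^n\hat\rho)\le\epsilon$;
\item[(b)] $\Phi^*(Q)\le Q+\epsilon/n$;
\item[(c)] $\PP\big(\sup_{t\le S}(|\VV_t-\VV_0|+|u(t)|)>\epsilon\big)\le\epsilon/n$ for every $\rho_0\in\SSS$.
\end{itemize}
\end{proposition}

\begin{proof}
We first reduce (b) to an estimate on one vector. The operator $G=\Phi^*(Q)-Q$ satisfies $QGQ\le0$ and $\|G-QGQ\|\le2\|G\phi\|$. Hence (a) and (b) follow from
\begin{equation}\label{goal}
\VV(\Phi^n\hat\rho)<\epsilon,\qquad2n\|\Phi^*(Q)\phi\|<\epsilon .
\end{equation}
Let $b=\max\|B_j\|$ and $\delta=\epsilon/(4b+4)$. Choose $E$ so that the projection $\Pi$ of Lemma \ref{lower} satisfies $\Tr((1-\Pi)\hat\rho)\le\epsilon/4$. Take $X^1,\dots,X^q$ and $c$ from that lemma. Put $R=4E/(c\epsilon)$, and choose $\epsilon'>0$ with $\epsilon'(1/c+2R)<\epsilon/2$.

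\medskip
\emph{Step 1: ideal blocks.} In Steps 1 to 3, we allow the elements of $\UU_\delta$ to be applied exactly. An \emph{elementary operation} consists in applying some $U\in\UU_\delta$, running the system for a time $\tau$, and applying $U^{-1}e^{i\tau A}\in\UU_\delta$. Its effect is that of \eqref{lin} on $[0,\tau]$, with $A$ replaced by $0$, and $L_j$, $B_j$ replaced by $U^*L_j(t)U$, $U^*B_j(t)U$.

Let $X=U^*L_jU\in\XX_\delta$, $F=\sum_lc_lU_l^*B_{j_l}U_l\in\ZZ_\delta$ and $h>0$. The associated \emph{block} starts with an elementary operation with $U$ and $\kappa_j=h/\tau$. Let $\sqrt\tau\,\xi$ be the increment of $Y_j$ during this operation. Then, for each $l$, we perform an elementary operation with $U_l$ and $u_{j_l}=c_l\sqrt h\,\xi/\tau$. All other controls are zero.

A block has the form \eqref{lin2}, and each bond is proportional to $h$. By Proposition \ref{wick}, its channel is $1+h\LL_{X,F}+O(h^2)$ in norm. To compute $\LL_{X,F}$, put
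$$
F_\tau=\sum_l\frac{c_l}\tau\int_0^\tau U_l^*B_{j_l}(t)U_l\,dt,\qquad\Lambda_s=U^*L_j(s)U+iF_\tau .
$$
The bonds of the third kind contribute
$$
-\frac h2(F_\tau^-)^2-\frac12\iint_{s<t}\Gamma(t,s)\,[Z_t,Z_s]^-\,ds\,dt .
$$
For self-adjoint $X'$ and $F'$, expanding both sides shows that
$$
\DD[X']+iF'^-X'^+-\tfrac12(F'^-)^2=\DD[X'+iF']+\tfrac i2(X'F'+F'X')^- .
$$
Therefore, for some bounded self-adjoint $H$,
\begin{equation}\label{gen}
\LL_{X,F}=\frac1\tau\int_0^\tau\DD[\Lambda_s]\,ds+iH^- .
\end{equation}
Choosing $F$ by Lemma \ref{lower} and then $\tau$ small, we make $\sup_{s\le\tau}\|(\Lambda_s-X^\downarrow)\Pi\|$ as small as we wish. We do this for each $X^a$, and we put $\LL=\sum_a\LL_{X^a,F^a}$.

Let $f$ be one of the functions $1_{w>0}$, $1_{w\ge E}$ and $\min(w,E)$. Then $f(A)$ is respectively $Q$, $1-\Pi$, and an operator that we call $\Theta$. The term $iH^-$ does not contribute to $P_\lambda\LL^*(f(A))P_\lambda$, and
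$$
P_\lambda\,\DD[\Lambda]^*(f(A))\,P_\lambda=P_\lambda\Lambda^*\big(f(A)-f(\lambda)\big)\Lambda P_\lambda .
$$
If $w(\lambda)\ge E$, this operator is nonpositive, since $f(\lambda)$ is the maximum of $f$. If $w(\lambda)<E$, it depends continuously on $\Lambda\Pi$, and for $\Lambda\Pi=X^\downarrow\Pi$ it equals
$$
-4\sum_{w(\mu)<w(\lambda)}\big(f(\lambda)-f(\mu)\big)P_\lambda XP_\mu XP_\lambda\le0 .
$$
The last sum is empty when $\lambda=\lambda_*$. Put $\mathcal N(G)=\sum_\lambda P_\lambda\LL^*(G)P_\lambda$. By \eqref{coer}, the blocks can be fixed so that
\begin{equation}\label{drift}
\mathcal N(Q)\le\epsilon',\qquad\mathcal N(1-\Pi)\le\epsilon',\qquad\mathcal N(\Theta)\le\epsilon'-cQ\Pi,\qquad\|\mathcal N(Q)\phi\|\le\epsilon' .
\end{equation}

\emph{Step 2: averaging.} Choose $\theta$ such that $e^{i\theta(\lambda-\mu)}\ne1$ for all distinct eigenvalues $\lambda,\mu$. Let $\alpha\rho=e^{i\theta A}\rho e^{-i\theta A}$. Replacing every $U$ by $Ue^{-il\theta A}$ in the blocks changes $\LL$ into $\alpha^l\LL\alpha^{-l}$. Our \emph{ideal cycle} runs all these blocks for $l=0,\dots,r-1$, with $h/r$ in place of $h$. For fixed $r$, its channel is
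\begin{equation}\label{Phih}
\Phi_h=1+h\LL_r+O(h^2),\qquad\LL_r=\frac1r\sum_{l=0}^{r-1}\alpha^l\LL\alpha^{-l}.
\end{equation}
In particular, $e^{t\LL_r}=\lim_n\Phi_{t/n}^n$ maps $\SSS$ into itself for $t\ge0$.

The operators $\kb\psi{\psi'}$, with $\psi,\psi'$ eigenvectors of $A$, are eigenvectors of the isometry $\alpha$, and their span is dense in the trace class. So the Ces\`aro means of $\zeta\alpha$ converge strongly whenever $|\zeta|=1$. If $\alpha^{-1}\rho=\zeta\rho$, then $\LL_r\rho$ is such a mean applied to $\LL\rho$. As $\|\LL_r\|\le\|\LL\|$, it follows that $\LL_r$ converges strongly to a bounded map $\LL_\infty$, and $e^{t\LL_r}\to e^{t\LL_\infty}$ strongly. By the choice of $\theta$, $\LL_r^*(f(A))\to\mathcal N(f(A))$ strongly on $\HH$. Hence $\LL_\infty^*(f(A))=\mathcal N(f(A))$.

\medskip
\emph{Step 3: descent.} Let $\varrho(t)=e^{t\LL_\infty}\hat\rho\in\SSS$. The second and third inequalities in \eqref{drift} give, for $t\le R$,
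$$
\Tr\big((1-\Pi)\varrho(t)\big)\le\frac\epsilon4+R\epsilon',\qquad
\frac1R\int_0^R\Tr\big(Q\Pi\varrho(s)\big)ds\le\frac{E+R\epsilon'}{cR}=\frac\epsilon4+\frac{\epsilon'}c .
$$
Thus $\VV(\varrho(t))\le\epsilon/2+\epsilon'(1/c+R)$ for some $t\le R$. The first inequality in \eqref{drift} then gives $\VV(\varrho(R))<\epsilon$. Using also the last one, we fix $r$ so large that
$$
\VV(e^{R\LL_r}\hat\rho)<\epsilon,\qquad2R\|\LL_r^*(Q)\phi\|<\epsilon .
$$
By \eqref{Phih}, the ideal cycle with $h=R/n$ satisfies \eqref{goal}, and $|\kappa|\le\epsilon$, for every large $n$.

\medskip
\emph{Step 4: the actual cycle.} Replace each ideal unitary by an open-loop control from Lemma \ref{pulse}, during which $\kappa=0$ and the record is ignored. This gives a cycle. Write $u=u^0+v$, where $u^0$ consists of the pulses and $v$ of the feedback terms. Let $U^0(t)$ be the propagator of $A-\sum u_j^0B_j$, and $P(t)=U^0(t)PU^0(t)^*$.

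At the end of each elementary operation, $U^0$ tends strongly to $1$ as the pulses are refined. Within an elementary operation $\int|u^0|\le2\delta$, and the derivative of $U^{0*}PU^0$ has norm at most $2b|u^0|$. So, for accurate enough pulses,
$$
\sup_t\|P(t)-P\|=\sup_t\|P-U^0(t)^*PU^0(t)\|\le(4b+1)\delta .
$$
By It\^o's formula, $\Tr(P(t)\rho_t)-\Tr(P\rho_0)$ is the sum of a process with variation at most $C\int(|\kappa|+|v|)$ and of a martingale with bracket at most $C\int|\kappa|$. By \eqref{out}, each $\xi$ is a standard Gaussian variable plus a term bounded by $C\sqrt h$. The Burkholder--Davis--Gundy inequality gives
$$
\EE\sup_t\Big(\big|\Tr(P(t)\rho_t)-\Tr(P\rho_0)\big|+|v(t)|\Big)^4\le Ch^2,
$$
where $C$ does not depend on $\rho_0$, on $h\le1$, or on the pulses. Since $|u^0|\le\delta$, the probability in (c) is at most $Ch^2/\delta^4=CR^2/(\delta^4n^2)$. We fix $n$ so large that this is at most $\epsilon/n$ and that the conclusion of Step 3 holds.

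It remains to check that \eqref{goal} survives the replacement, $n$ being now fixed. Since $\eta=1$, equation \eqref{lin} is induced by an equation on vectors, namely \eqref{sse} below. So $\Phi(\kb\psi\psi)=\EE^0\kb{M\psi}{M\psi}$ and $\Phi^*(Q)=M^*QM$, where $M$ is an isometry from $\HH$ into the space of square integrable $\HH$-valued functions of the increments of $Y$ during the measurements. This isometry is a finite product. The factors describing measurements and feedback do not depend on the pulses. The other factors are unitary and converge strongly to the ideal ones; hence so do their adjoints. Thus $M$ and $M^*$ converge strongly to their ideal values. It follows that $\Phi^n\hat\rho$ converges in trace norm and that $\Phi^*(Q)\phi$ converges in $\HH$. So \eqref{goal} holds for accurate enough pulses.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abs}]
Fix an injective $\hat\rho_1\in\SSS$. For $p=1,2,\dots$, apply Proposition \ref{cycle} to $\hat\rho_p$ and $\epsilon_p=2^{-p}\epsilon$. This gives $\Phi_p$ and $n_p$, and we put $\hat\rho_{p+1}=\Phi_p^{n_p}\hat\rho_p$. The feedback law runs the first cycle $n_1$ times, then the second one $n_2$ times, and so on. It is linear and does not depend on $\rho_0$.

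Let $0=t_0<t_1<\cdots$ be the successive endpoints of the cycles, so that $t_k\to\infty$. Put $\beta_k=\epsilon_p/n_p$ if the cycle on $[t_k,t_{k+1}]$ belongs to stage $p$. Then $\sum\beta_k=\epsilon$. For any $\rho_0$, property (b) shows that
$$
\VV_{t_k}+\sum_{l\ge k}\beta_l
$$
is a nonnegative supermartingale. Hence $\VV_{t_k}$ converges almost surely.

Let $G_p=(\Phi_p^{n_p}\cdots\Phi_1^{n_1})^*(Q)$. Then $0\le G_p\le1$, and $\Tr(G_p\hat\rho_1)\le\epsilon_p$ by (a). Since $\hat\rho_1$ is injective, $G_p\psi\to0$ for each vector $\psi$ of an eigenbasis of $\hat\rho_1$. So $G_p\to0$ strongly, and $\Tr(G_p\rho_0)\to0$ for every $\rho_0$. This trace is the expectation of $\VV$ at the end of stage $p$. Therefore the limit of $\VV_{t_k}$ is $0$.

By (c) and the Borel--Cantelli lemma, $\VV_t\to0$ and $u(t)\to0$ almost surely. The union of the exceptional events in (c) has probability at most $\epsilon$. Together with the maximal inequality for the supermartingale above, this gives \eqref{stab}.
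\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In the first assertion, sufficiency is Theorem \ref{abs}, and the necessity of $\eta=1$ is Theorem \ref{neg} below. If the system is reducible, a nontrivial orthogonal projection commutes with $A$ and the $B_j$. As $\lambda_*$ is simple, $\phi$ lies in its range or in its kernel. An initial state supported in the other subspace has $\VV_t\equiv1$.

For the particle, the ground state is simple and positive almost everywhere. An orthogonal projection commuting with $x_1,\dots,x_d$ is the multiplication by an indicator function. If it also commutes with $A$, it maps the ground state to a multiple of itself, so it is $0$ or $1$. This proves (H1).

If the differences of eigenvalues are distinct, each $B_{j,\omega}$ with $\omega\ne0$ is a multiple of some $E_{kl}$. By irreducibility, the graph of the pairs $(k,l)$ that occur is connected. Brackets along simple paths give all the $E_{kl}$.

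In the square well, $\lambda_k=\pi^2k^2/2$ and $\langle x\phi_k,\phi_{k+1}\rangle\ne0$; see \eqref{xjk}. The solutions of $j^2-l^2=2k+1$ in positive integers, other than $(k+1,k)$, have $j\le k$. So, for $\omega=\lambda_{k+1}-\lambda_k$, the operator $x_\omega$ is a nonzero multiple of $E_{k,k+1}$ plus a combination of the $E_{lj}$ with $l<j\le k$. Its adjoint is $x_{-\omega}$. Induction on $k$ gives (H2).
\end{proof}

\section{Stabilization of the square well with constant $\kappa$}\label{sec:well}

In this section $\phi=\phi_1$, $\omega_0=\pi^2/2$, $\lambda_k=\omega_0k^2$, and $c,C$ denote positive absolute constants. Since $\omega_0T=2\pi$, we have $e^{-iTA}=1$. The eigenfunctions are chosen real. The coefficient $x_{jk}=\langle x\phi_k,\phi_j\rangle$ vanishes when $j+k$ is even, and otherwise
\begin{equation}\label{xjk}
|x_{jk}|=\frac{8jk}{\pi^2(j^2-k^2)^2}\le\frac2{\pi^2(j-k)^2}.
\end{equation}

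\subsection{Main result}

\begin{theorem}\label{well}
There exist $C,\kappa_0>0$ such that, for $\kappa\in(0,\kappa_0]$, $\eta\in(0,1]$, $\rho_0\in\SSS$ and $t>0$, the law \eqref{law} gives $\EE\,u(t)^6\le C\kappa$ and
$$
\frac1t\int_0^t\EE\VV_s\,ds\le C\Big(\kappa\log^4\frac1\kappa+1-\eta+\frac{\Tr(A\rho_0)}{\kappa t}\Big).
$$
\end{theorem}

\begin{remark}
The upper bound in Theorem \ref{main2} follows. Indeed, $(|u|-1)_+\le u^6$, the states of finite energy are dense in $\SSS$, and $\EE\VV_s$ is a $1$-Lipschitz function of $\rho_0$ in trace norm.
\end{remark}

\subsection{Preliminaries}

Extend $K$ by zero outside $(0,T)$, and let $\Gamma(r)=\int K(r+s)K(s)\,ds$. We take $\kappa$ small, so that $N$ is large.

\begin{lemma}\label{kernel}
Each of $K$ and $\Gamma$ has $L^1$ norm at most $C\log^2N$ and total variation at most $CN\log N$. For every integer $n$,
$$
\int_0^TK(r)e^{in\omega_0r}dr=ig_n,\qquad2\int_0^T\Gamma(r)\cos(n\omega_0r)\,dr=g_n^2,
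$$
where $g$ is real and odd. For $n\ge1$, we have $c\min(1,N/n)\le g_n\le1$ and $1-g_n\le n/N$.
\end{lemma}

\begin{proof}
We have $\|K\|_{L^1}\le C\log N$, and the variation of $K$ is $4N/T$. The bounds on $\Gamma$ follow by convolution. Since $K(T-r)=-K(r)$, the Fourier coefficients of $K$ are imaginary. The even function $\Gamma$ has Fourier transform $|\widehat K|^2$.

Let $a=\arctan(1/N)$. Integrating by parts and putting $y=\pi r/T$, we find
$$
g_n=\frac1{\pi n}\int_a^{\pi-a}\frac{\sin^2ny}{\sin^2y}\,dy .
$$
The integrand is at most $n^2$, and its integral over $(0,\pi)$ is $\pi n$. Hence $0\le1-g_n\le n/N$. If $n\ge N/2$, the interval $[a,a+2\pi/N]$ contains a period of $\sin^2ny$, so the mean of this function there is at least $1/4$. On that interval $\sin y\le C/N$. Hence $g_n\ge cN/n$.
\end{proof}

In agreement with \eqref{rate}, define
$$
d_k:=\sum_j(\lambda_j-\lambda_k)\,x_{jk}^2\,\big(1-2\sqrt\eta\,g_{j^2-k^2}+g_{j^2-k^2}^2\big),\qquad\nu_k:=\min(k,N).
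$$
Let $\mathsf d$ and $\nu$ be the diagonal operators with these entries.

\begin{lemma}\label{dk}
For $\eta\ge1/2$ and $N$ large, $\mathsf d\le-c\,\nu Q+C(N^{-3/2}+1-\eta)$.
\end{lemma}

\begin{proof}
The identity $[x,[x,A]]=-1$ gives $\sum_j(\lambda_j-\lambda_k)x_{jk}^2=1/2$. For every $n$, we have $n(g_n^2-2\sqrt\eta\,g_n)\le-(\sqrt2-1)|ng_n|$. Keeping only $j=k+1$ among these nonpositive terms, we get
$$
d_k\le\tfrac12-c(2k+1)g_{2k+1}\le\tfrac12-c\nu_k .
$$
This proves the claim for $k\ge k_0$, where $k_0$ is an absolute constant and $N\ge k_0$.

Let $k<k_0$. For $j>k$, the last factor in $d_k$ equals $(1-g)^2+2(1-\sqrt\eta)g$, and $(\lambda_j-\lambda_k)x_{jk}^2\le Cj^{-4}$. These terms add up to at most
$$
C\sum_jj^{-4}\big(\min(1,j^4/N^2)+1-\eta\big)\le C(N^{-3/2}+1-\eta).
$$
For $j<k$ the last factor is at least $1$. So these terms are nonpositive, and for $k\ge2$ the term $j=k-1$ is at most $-c\nu_k$.
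\end{proof}

The next lemma controls the error in \eqref{rate}, uniformly in time and in energy. Put
$$
z=\kappa\log^2N,\qquad\bar\rho(t)=e^{itA}\,\EE\rho_t\,e^{-itA},\qquad\bar\rho_n=\bar\rho(nT),\qquad\|G\|_\nu=\|\nu^{-1/2}G\nu^{-1/2}\| .
$$
Let $\mathcal T_A$ be the Banach space of operators $\rho$ such that $A^{1/2}\rho A^{1/2}$ is trace class.

\begin{lemma}\label{memory}
For $\kappa$ small, there exist maps $\KK_l$, $l\ge0$, bounded on the trace class and on $\mathcal T_A$, such that
\begin{equation}\label{renew}
\bar\rho_{n+1}=\bar\rho_n+\sum_{l=0}^n\KK_l\bar\rho_{n-l},\qquad
\|\bar\rho(t)-\bar\rho_n\|_1\le Cz\quad\text{for }nT\le t\le(n+1)T.
\end{equation}
Moreover $\Tr(A\KK_l\rho)=\Tr(G_l\rho)$ on $\mathcal T_A$, where the $G_l$ are bounded, self-adjoint, and
\begin{equation}\label{Gl}
\sum_l(l+1)\|G_l\|_\nu\le Cz,\qquad\Big\|\sum_lG_l-\kappa T\,\mathsf d\Big\|_\nu\le Cz^2 .
\end{equation}
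\end{lemma}

\begin{proof}
\emph{Step 1: connected diagrams.} Apply Proposition \ref{wick} with $X_t=\sqrt\kappa\,x(t)$, $Z_t=x(t)$ and the kernel $\sqrt\kappa K(t-s)$. Bonds have length at most $T$, and values and weights are invariant under translation by $T$. Say that a diagram in $[0,(l+1)T]$ is \emph{connected} if each of the points $T,\dots,lT$ lies between the two times of some bond. Such a diagram has at least $l$ bonds. Let $\KK_{l,p}$ be the contribution of the connected diagrams with $p$ bonds, and $\KK_l=\sum_{p\ge1}\KK_{l,p}$.

Cut a diagram in $[0,(n+1)T]$ at the last point $(n-l)T$, $l\ge0$, that no bond crosses. This leaves an arbitrary diagram on the left and a connected one on the right. The latter can be empty only if $l=0$. This gives the identity in \eqref{renew}.

By Lemma \ref{kernel}, $\|\KK_{l,p}\|\le(C(l+1)z)^p/p!$ on the trace class. The same bound holds on $\mathcal T_A$, because $x(t)$ is uniformly bounded on $H_0^1=D(A^{1/2})$. By Stirling's formula,
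\begin{equation}\label{count}
\sum_{l\le p}(l+1)\frac{(C(l+1)z)^p}{(p-1)!}\le(C'z)^p .
\end{equation}
So $\sum_l\|\KK_l\|\le Cz$ for small $z$. The same decomposition, with the last interval cut at $t$, gives the inequality in \eqref{renew}.

\medskip
\emph{Step 2: the energy.} In the dual of the value of a diagram, the map at the latest time $t$ acts first on $A$. If this map is $\DD[x(t)]$, the result is $1/2$. Otherwise the map is $x(t)^-$. The result is then $[A,x(t)]=-i\dot x(t)$, as a form on $H_0^1$, where $\dot x(t)=e^{itA}(-i\partial_x)e^{-itA}$.

In the second case, fix all the other times, and let $s$ be the partner of $t$. In a connected diagram, $t$ lies in the last period, and its position there has no influence on connectedness. Thus $t$ ranges over an interval $I$. Integration in $t$ produces
$$
\mathsf J=\int_If(t-s)\,\dot x(t)\,dt,\qquad f=K\ \text{ or }\ f=\Gamma .
$$
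An integration by parts shows that $\mathsf J$ extends to a bounded self-adjoint operator, with $\|\mathsf J\|\le CN\log N$. We also have $\|\mathsf J\psi\|\le\|f\|_{L^1}\|(2A)^{1/2}\psi\|$. Use the first bound on the modes $k>N$ and the second on the modes $k\le N$. This gives $\|\mathsf J\psi\|\le C\log^2N\,\|\nu\psi\|$. The square root is operator monotone, so $|\mathsf J|\le C(\log^2N)\nu$. Therefore
$$
\|\mathsf J\|_\nu\le C\log^2N .
$$

Next, $\nu_j/\nu_k\le1+|j-k|$. By \eqref{xjk} and Schur's test, $\|\nu^{1/2}x(t)\nu^{-1/2}\|\le C$. So each of the remaining maps multiplies $\|\cdot\|_\nu$ by at most $C$, apart from its power of $\kappa$. The time $s$ lies in the last two periods, and there are $p$ choices for the bond containing $t$. Altogether, $\KK_{l,p}^*(A)$ is a bounded self-adjoint operator $G_{l,p}$, with
$$
\|G_{l,p}\|_\nu\le Cz\,\frac{(C(l+1)z)^{p-1}}{(p-1)!}.
$$
By \eqref{count}, the first bound in \eqref{Gl} holds, and the terms with $p\ge2$ contribute at most $Cz^2$.

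\medskip
\emph{Step 3: one bond.} The sum $\LL=\KK_{0,1}+\KK_{1,1}$ collects all the bonds whose latest time lies in a given period:
$$
\LL=\kappa\int_0^T\Big(\DD[x(t)]+\int_0^Tx(t)^-\big(i\sqrt\eta\,K(r)\,x(t-r)^+-\Gamma(r)\,x(t-r)^-\big)dr\Big)dt .
$$
Hence $\LL^*(A)$ is an average over one period of the free motion, and it is diagonal. Let $j\ne k$ and $n=j^2-k^2$. The three terms contribute to the $(j,j)$ entry of $\LL(\kb{\phi_k}{\phi_k})$ the product of $\kappa Tx_{jk}^2$ with, respectively,
$$
1,\qquad-2\sqrt\eta\int_0^TK(r)\sin(n\omega_0r)\,dr=-2\sqrt\eta\,g_n,\qquad2\int_0^T\Gamma(r)\cos(n\omega_0r)\,dr=g_n^2 .
$$
Since $\LL(\kb{\phi_k}{\phi_k})$ has trace zero, we obtain $\LL^*(A)=\kappa T\,\mathsf d$.
\end{proof}

\subsection{Proof of Theorem \ref{well}}

By \eqref{out}, $u(t)$ is the sum of a centered Gaussian variable with variance $\kappa\|K\|_{L^2}^2\le C\kappa N=C\kappa^{1/3}$ and of a term bounded by $C\kappa\log N$. Hence $\EE\,u(t)^6\le C\kappa$.

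For the second bound, we may assume $\eta\ge1/2$ and $\rho_0\in\mathcal T_A$, since it is trivial otherwise. We have $\nu=\nu Q+P$, $N^{-3/2}=\kappa$ and $z^2=o(\kappa)$. So Lemma \ref{dk} and \eqref{Gl} give, for small $\kappa$,
$$
G:=\sum_lG_l\le-c\kappa Q+C\kappa\beta,\qquad\beta:=\kappa\log^4(1/\kappa)+1-\eta .
$$
Summing \eqref{renew}, we get for every $M\ge1$
$$
\Tr(A\bar\rho_M)-\Tr(A\rho_0)=\sum_{n<M}\ \sum_{l<M-n}\Tr(G_l\bar\rho_n)\le\sum_{n<M}\Tr(G\bar\rho_n)+\sum_ll\,\|G_l\| .
$$
The last sum is at most $CNz\le C$. Since $\Tr(A\bar\rho_M)\ge0$ and $\Tr(A\rho_0)\ge\lambda_1$, it follows that
$$
\sum_{n<M}\VV(\bar\rho_n)\le CM\beta+C\,\Tr(A\rho_0)/\kappa .
$$
Finally, $\EE\VV_s=\VV(\bar\rho(s))\le\VV(\bar\rho_n)+Cz$ on $[nT,(n+1)T]$, and $z\le C\beta$. We conclude by taking $M=\lceil t/T\rceil$. \qed

\section{Obstructions to stabilization}\label{sec:neg}

In this section, $\phi$ is an eigenvector of none of the $L_j$. This is always true for the particle. The constants $c,C>0$ do not depend on $\eta$, on $\rho_0$, or on the feedback law.

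\subsection{Main result}

\begin{theorem}\label{neg}
\begin{enumerate}
\item If $\eta<1$ and $\rho_0$ has rank at least two, then $\PP(\VV_t\to0)=0$ for every feedback law.
\item Let $\phi$ be the ground state of the square well, and consider a feedback law with $\kappa\le1$. If $\kappa$ is a positive constant, then $\liminf J(t)/t\ge c(\kappa+1-\eta)$. If $\rho_0$ has rank at least two, then $\liminf J(t)/\log t\ge c$, whether $\kappa$ is constant or not.
\end{enumerate}
\end{theorem}

\begin{remark}
This completes Theorems \ref{main} and \ref{main2}. The last statement shows that, with $|u|\le1$ and $\kappa\le1$, the mean error from a mixed state is never $o(1/t)$, even when $\eta=1$. Thus the exponential rates of \cite{Ng} have no analogue for the mean error under position measurement. We do not know whether the rate $1/t$ can be reached.
\end{remark}

\subsection{Preliminaries}

Let $D_t=\int_0^t|\kappa|\,ds$ and $\ell_t=1-\Tr\rho_t^2$. Since $\Tr\rho^2\ge(1-\VV(\rho))^2$, we have $0\le\ell_t\le2\VV_t$.

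\begin{lemma}\label{purity}
There exist continuous martingales $M$ and $M'$, starting from $0$ and with brackets at most $CD_t$, such that
\begin{align}
\ell_t&\ge\ell_0\exp(M_t-CD_t),\label{l1}\\
\ell_t&\ge\ell_0+\int_0^t\big(c(1-\eta)-C\VV_s\big)\,dD_s+M'_t .\label{l2}
\end{align}
\end{lemma}

\begin{proof}
Put $\tilde L_j=L_j-\Tr(L_j\rho)$. The Hamiltonian terms do not affect $\ell$, and It\^o's formula gives
$$
d\ell=2\sum_j\kappa_j\Big((1-\eta)\Tr(\tilde L_j^2\rho^2)-(1+\eta)\Tr(\tilde L_j\rho\tilde L_j\rho)\Big)dt-4\sum_j\sqrt{\eta\kappa_j}\,\Tr(\tilde L_j\rho^2)\,dW_j .
$$
The functions $\Tr(\tilde L_j\rho\tilde L_j\rho)$ and $\Tr(\tilde L_j\rho^2)$ are Lipschitz on $\SSS$ and vanish on the states of rank one. If $p_1$ is the largest eigenvalue of $\rho$, then $\rho$ is at distance $2(1-p_1)\le2\ell$ from such a state. Both functions are therefore bounded by $C\ell$.

So the drift of $\ell$ is at least $-C|\kappa|\ell$, and its martingale part is $\int\ell\,dM$ with $d\langle M\rangle\le C\,dD$. Dividing $\ell$ by the stochastic exponential of $M$ gives \eqref{l1}.

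The function $\Tr(\tilde L_j^2\rho^2)$ is also Lipschitz. At $P$ it equals the variance of $L_j$ in the state $\phi$, which is positive. It is thus at least $2c-C\sqrt{\VV(\rho)}\ge c-C'\VV(\rho)$. This gives \eqref{l2}.
\end{proof}

\subsection{Proof of Theorem \ref{neg}}

\emph{First assertion.} Here $\ell_0>0$. On $\{D_\infty<\infty\}$, the martingale $M$ converges almost surely, so \eqref{l1} keeps $\VV_t$ away from $0$. On $\{D_\infty=\infty\}$, we have $M'_t=o(D_t)$ almost surely. If moreover $\VV_t\to0$, then \eqref{l2} gives $\ell_t\to\infty$, which is impossible.

\medskip
\emph{Second assertion.} We may assume that $J(t)$ is finite for all $t$. Taking expectations in \eqref{l2},
\begin{equation}\label{low1}
c(1-\eta)\,\EE D_t\le1+C\,\EE\int_0^t\kappa\VV_s\,ds .
\end{equation}
Let $G=\kb{\phi_1}{\phi_2}+\kb{\phi_2}{\phi_1}$ and $y_t=\Tr(G\rho_t)\in[-1,1]$. The bounded operators $G$, $[A,G]$, $[x,G]$ and $\DD[x]^*(G)$ have mean zero in the state $\phi_1$. For the third one this is because $x_{12}$ is real, and for the fourth it follows from parity. Hence $|y|\le C\sqrt\VV$, and the drift of $y$ is bounded by $C(1+|u|)\sqrt\VV$. Its diffusion coefficient is $\sqrt{\eta\kappa}\,(2x_{12}+O(\sqrt\VV))$, with $x_{12}\ne0$.

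The drift of $y^2$ is therefore at least $c\eta\kappa-C(1+|u|)\VV$. Since $(1+|u|)\VV\le2\VV+(|u|-1)_+$, we get $c\eta\,\EE D_t\le1+CJ(t)$. Adding \eqref{low1},
\begin{equation}\label{low2}
\EE D_t\le C(1+J(t)).
\end{equation}
If $\kappa$ is constant, then $D_t=\kappa t$, and \eqref{low1}--\eqref{low2} give the first bound. In general, \eqref{l1} and Jensen's inequality give $\EE\VV_s\ge\frac12\ell_0e^{-C\EE D_t}$ for $s\le t$. By \eqref{low2},
$$
J(t)\ge\tfrac12\,\ell_0\,t\,e^{-C(1+J(t))},
$$
which gives the second bound. \qed

\section{Appendix}

\subsection{Proof of Proposition \ref{wp}}

The unitary propagator of $A-\sum u_jB_j$ is defined for each path and is adapted. After conjugation by it, \eqref{lin} becomes a linear It\^o equation in the Hilbert--Schmidt class, with locally bounded adapted coefficients. Picard iteration gives existence and uniqueness. Our uses of It\^o's formula are justified in this frame.

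Let $Y'$ be a Wiener process independent of $Y$. In the same way, we solve in $\HH$
\begin{equation}\label{sse}
d\psi=-i\Big(A-\sum_ju_jB_j\Big)\psi\,dt-\frac12\sum_j\kappa_jL_j^2\psi\,dt+\sum_j\sqrt{\kappa_j}\,L_j\psi\,\big(\sqrt\eta\,dY_j+\sqrt{1-\eta}\,dY'_j\big).
\end{equation}
The process $\|\psi_t\|^2$ is a stochastic exponential with locally bounded integrand, hence a positive martingale. Write $\rho_0=\sum p_k\kb{\psi_0^k}{\psi_0^k}$. By It\^o's formula and uniqueness,
$$
\sigma_t=\sum_kp_k\,\EE^0\big[\kb{\psi_t^k}{\psi_t^k}\ \big|\ Y\big].
$$
Thus $\sigma_t$ is nonnegative and trace class, and
$$
d\Tr\sigma=2\Tr\sigma\sum_j\sqrt{\eta\kappa_j}\,\Tr(L_j\rho)\,dY_j .
$$
So $\Tr\sigma_t$ is a positive martingale. By Girsanov's theorem, the process $W$ defined by \eqref{out} is a Wiener process under $\PP$. It\^o's formula for $\sigma/\Tr\sigma$ gives \eqref{sme}. The last assertion follows from the linearity of \eqref{lin}. \qed

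\subsection{Proof of Proposition \ref{wick}}

Let $I_0=\sigma_0$, and let $I_k$ be the integral of the right-hand side of \eqref{lin2}, with $I_{k-1}$ in place of $\sigma$. Fix $n$, and put $1/p_k=1/4+k/(4n)$ for $0\le k\le n$. As $u(t)$ is Gaussian with bounded variance, $\|u(t)\|_{L^{4n}}\le C\sqrt n$. The H\"older and Burkholder--Davis--Gundy inequalities in the Hilbert--Schmidt class give, by induction on $k$,
$$
\|I_k(t)\|_{L^{p_k}}\le\frac{(C\sqrt n)^k}{k!}\,t^{k/2},\qquad t\le S,\quad k\le n .
$$
Indeed, the time integral brings a factor $C\sqrt n/k$, and the stochastic integral a factor $C/\sqrt k\le C\sqrt n/k$. Taking $k=n$, we see that $\sum I_n$ converges in $L^2$, uniformly in $t$. Its sum is $\sigma$.

Each $I_n$ is a sum of iterated integrals over ordered times. To compute their expectations, we use Gaussian integration by parts \cite[Section 1.3]{Nua}: if $v$ is adapted and square integrable, then
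$$
\EE^0\Big[\prod_iu(t_i)\int_0^tv_s\,dY_s\Big]=\sum_i\int_0^tK(t_i,s)\,\EE^0\Big[v_s\prod_{i'\ne i}u(t_{i'})\Big]ds .
$$
Apply this identity to the stochastic integrals, from the outermost to the innermost. Each $dY_s$ is paired with a later factor $u(t)$, which gives a bond of the second kind. The remaining factors $u$ are paired among themselves by Wick's formula, which gives the bonds of the third kind. The factors $\DD[X_t]$ are the bonds of the first kind. Each diagram occurs once, and labelling its $p$ bonds produces the factor $1/p!$. The resulting series converges absolutely in trace norm, so it can be ordered by $p$. \qed

\end{document}
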